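\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Normal sets of bounded sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normal set of a real sequence $(u_n)$ consists of those $x$ for which $(u_nx)$ is uniformly distributed mod $1$. We prove that $A\subseteq\R$ is the normal set of a bounded sequence if and only if $A$ omits $0$, is closed under multiplication by non-zero integers, and has finite Beurling--Malliavin density. We also determine, up to an absolute constant factor, the least length of an interval that can contain such a sequence. Both problems were posed by J.-P. Borel.

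The main step is to show that the Beurling--Malliavin theorems remain true for probability densities once a bounded set of frequencies is disregarded. As further consequences, we describe the real zero sets of the characteristic functions of bounded random variables, and we find the order of magnitude of the longest zero-free interval of a real trigonometric polynomial with any prescribed spectrum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Normal sets}

We begin with a notion that is due to M. Mend\`es France \cite{MendesFrance}.

\begin{definition}
The {\it normal set} of a sequence $u=(u_n)$ of real numbers is
$$
B(u):=\{x\in\R : (u_nx)_n \hbox{ is uniformly distributed mod } 1\}.
$$
A set $A\subseteq\R$ is {\it normal} if $A=B(u)$ for some $u$.
\end{definition}

For $u_n=b^n$ with an integer $b\geq2$, this is the set of numbers normal in base $b$. H. Weyl's criterion shows that every normal set has the second of the following two properties.

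\begin{definition}
A set $A\subseteq\R\setminus\{0\}$ is {\it symmetric} if $A=-A$. It is {\it stable} if $kA\subseteq A$ for all non-zero integers $k$.
\end{definition}

Note that both terms include the requirement $0\notin A$. F. Dress and M. Mend\`es France \cite{DressMF} proved that every stable set of integers is normal. G. Rauzy \cite{Rauzy} settled the general case in 1970.

\begin{thrm}[G. Rauzy]\label{thm:Rauzy}
A set $A\subseteq\R$ is normal if and only if it is stable and there are continuous functions $f_n:\R\to\R$ with $A=\{x: f_n(x)\to0\}$.
\end{thrm}

\subsection{Normal sets of bounded sequences}

Theorem~\ref{thm:Rauzy} gives no control on the size of the sequence. We will be concerned with the following class.

\begin{definition}
A set $A$ is {\it b-normal} if $A=B(u)$ for a bounded sequence $u$. Let $M(A)$ be the infimum of the lengths of the intervals that contain such a sequence. We put $M(A)=\infty$ if $A$ is not b-normal.
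\end{definition}

For example, a sequence that is uniformly distributed in $[0,1]$ has normal set $\Z\setminus\{0\}$. These sets were studied by J.-P. Borel in \cite{BorelParties} and \cite{Borel}. The problems posed in \cite{Borel} are to decide whether a given set $A$ is b-normal and, if it is, to estimate $M(A)$. For certain sets $A\subseteq\Z$ he estimated $M(A)$ by passing to a question about polynomials: given $P$, how small can the degree of $Q$ be if the coefficients of $PQ$ are non-negative? As far as we know, neither problem has been solved for general $A$.

Both problems concern zeros of Fourier transforms of positive measures. Write
$$
\wh\mu(x):=\int e^{2\pi ixt}\,d\mu(t).
$$
If $u$ is bounded and has limit distribution $\mu$, then $x\in B(u)$ exactly when $\wh\mu(kx)=0$ for all integers $k\neq0$. This leads to a second length.

\begin{definition}
For a symmetric set $A$, let $L(A)\in[0,\infty]$ be the infimum of the lengths of the compact intervals that carry a probability measure $\mu$ with $\wh\mu=0$ on $A$.
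\end{definition}

Much is known when $\mu$ may have unbounded support. A. I. Il'inskii \cite{Ilinskii} characterized the real zero sets of arbitrary characteristic functions, and I. P. Kamynin and I. V. Ostrovskii \cite{KamyninOstrovskii} described the zero sets of the entire ones. Distributions on a half-line were treated by I. V. Ostrovskii \cite{Ostrovskii} and by O. M. Katkova and A. M. Vishnyakova \cite{KatkovaVishnyakova}.

By duality, $L(A)$ also measures the gaps between zeros of real trigonometric polynomials with spectrum in $A$. In this form it was considered by G. Kozma and F. Oravecz \cite{KozmaOravecz}. Their theorem gives
\begin{equation}\label{eq:KO}
L(A)\leq\sum_{\lambda\in A}\frac1{4|\lambda|}
\end{equation}
for finite symmetric $A\subseteq\Z$, and they investigated its sharpness for special spectra.

\subsection{The Beurling--Malliavin theorems}

If positivity is not required, then the possible zeros are governed by a density that A. Beurling and P. Malliavin introduced. We only need it for symmetric sets, where it is enough to look at the positive half-line.

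\begin{definition}
Let $A$ be symmetric and $d>0$. An interval $(a,b]$ with $0<a<b$ is {\it $d$-dense} if it contains at least $d(b-a)$ points of $A$. The {\it Beurling--Malliavin density} $D^*(A)$ is the supremum of those $d$ for which there are disjoint $d$-dense intervals $(a_j,b_j]$ with
\begin{equation}\label{eq:long}
\sum_j\frac{(b_j-a_j)^2}{1+a_j^2}=\infty.
\end{equation}
We put $D^*(A)=0$ if there is no such $d$, except that $D^*(A)=\infty$ whenever $A$ has a finite accumulation point.
\end{definition}

The next two theorems are from \cite{BM1} and \cite{BM2}. See also the books of P. Koosis \cite{Koosis}, and Lecture 2 of A. Poltoratski's notes \cite{Poltoratski} for the present form of the density.

\begin{thrm}[A. Beurling and P. Malliavin]\label{thm:BM1}
Let $\Omega:\R\to[0,\infty)$ be a Lipschitz function with $\int\Omega(x)(1+x^2)^{-1}dx<\infty$. For every $\eps>0$ there is a non-zero $g\in L^2(\R)$ supported in $[-\eps,\eps]$ such that $|\wh g|\leq e^{-\Omega}$ on $\R$.
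\end{thrm}

\begin{thrm}[A. Beurling and P. Malliavin]\label{thm:BM2}
Let $A$ be symmetric. Then $D^*(A)$ is the infimum of the lengths of the compact intervals that support a non-zero $g\in L^2(\R)$ with $\wh g=0$ on $A$.
\end{thrm}

\subsection{Statement of results}

Our first theorem is the counterpart of Theorem~\ref{thm:Rauzy} for bounded sequences.

\begin{thrm}\label{thm:main}
A set $A\subseteq\R$ is b-normal if and only if it is stable and $D^*(A)<\infty$.
\end{thrm}

Put $N_A(r):=\#(A\cap(0,r])$. Since a stable set is a union of arithmetic progressions, one might hope that a linear bound on $N_A$ could replace the density $D^*$. It cannot.

\begin{thrm}\label{thm:examples}
For every $\eps>0$ there are stable sets $A_1\subseteq\Z$ and $A_2\subseteq\Q$, both satisfying $N_{A_i}(r)\leq\eps r$ for all $r>0$, such that $M(A_1)=1$ and $A_2$ is not b-normal.
\end{thrm}

Theorem~\ref{thm:main} has two quantitative refinements. One of them recovers the exact value of the density.

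\begin{thrm}\label{thm:tail}
If $A$ is b-normal, then $M(A)\geq D^*(A)$ and
$$
\lim_{R\to\infty}M\big(A\setminus[-R,R]\big)=D^*(A).
$$
\end{thrm}

The other estimates $M(A)$ itself. For this we need a version of $D^*$ that is sensitive to finite sets.

\begin{definition}
For a symmetric set $A$ and $d>0$ let
$$
\Delta_d(A):=\sup\sum_j\left(\frac{b_j-a_j}{a_j}\right)^2,
$$
where the supremum is over all finite families of disjoint $d$-dense intervals $(a_j,b_j]$. Set
$$
D(A):=\inf\{d>0:\Delta_d(A)\leq1\}\in[0,\infty].
$$
\end{definition}

\begin{thrm}\label{thm:length}
There is an absolute constant $C$ such that for every stable set $A$
$$
\frac{D(A)}{\pi e^2}\leq M(A)\leq C\,D(A).
$$
\end{thrm}

Theorem~\ref{thm:main} and Theorem~\ref{thm:length} will be derived from a statement in which no arithmetic structure is assumed.

\begin{thrm}\label{thm:zeros}
Let $A\subseteq\R$.
\begin{enumerate}
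\item There is a compactly supported probability measure $\mu$ with $A=\{x\in\R:\wh\mu(x)=0\}$ if and only if $A$ is symmetric and $D^*(A)<\infty$. In this case $\mu$ may be taken to have a $C^\infty$ density.
\item If $A$ is symmetric, then $(\pi e^2)^{-1}D(A)\leq L(A)\leq C_0D(A)$, where $C_0$ is an absolute constant.
\end{enumerate}
\end{thrm}

In particular, \eqref{eq:KO} may be replaced by an estimate that has the correct order for every spectrum.

\begin{cor}\label{cor:trig}
Let $A$ be symmetric and non-empty. The supremum of the lengths of the intervals on which some real trigonometric polynomial $\sum_{\lambda\in A}c_\lambda e^{2\pi i\lambda t}$ has no zero lies between $(\pi e^2)^{-1}D(A)$ and $C_0D(A)$.
\end{cor}

The existence statements all rest on the following theorem. It says that positivity imposes no restriction on how small a Fourier transform can be at high frequencies.

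\begin{thrm}\label{thm:positive}
Let $g\in L^2(\R)$ be non-zero, even, and supported in $[-\tau,\tau]$. For every $T>\tau$ there is an even $C^\infty$ probability density $f$, positive exactly on $(-T,T)$, such that
$$
|\wh f(x)|\leq|\wh g(x)|\quad\hbox{for all sufficiently large }|x|.
$$
\end{thrm}

\begin{cor}\label{cor:multiplier}
Let $\Omega$ be as in Theorem~\ref{thm:BM1}. For every $\eps>0$ there is a $C^\infty$ probability density $f$ supported in $[-\eps,\eps]$ with $|\wh f(x)|\leq e^{-\Omega(x)}$ for all sufficiently large $|x|$.
\end{cor}

\section{Outline of the proof and general discussion}

It may help to see first where the difficulty lies. Take $A=\{-1,1\}$. There are signed functions with arbitrarily short support whose transforms vanish on $A$. However, $\cos2\pi t$ is positive on $(-1/4,1/4)$, so a probability measure needs an interval of length $1/2$. Thus positivity has a real cost at each individual frequency. We can pay this cost by convolving with a two-point measure, and doing so for each pair of frequencies in turn gives \eqref{eq:KO}. This is useless for a set of positive density, because the series diverges. We will show that the cost has to be paid for only finitely many frequencies.

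Theorem~\ref{thm:BM2} provides a signed function $g$ with $\wh g=0$ on $A$, and we may assume that $\int g=1$. Every convolution $g*k$ keeps these zeros. If $k\geq0$ is a wide bump, then $g*k$ is close to $k$ wherever $k$ varies slowly. This fails near the ends of the support, where $g*k$ may inherit infinitely many sign changes from $g$. We therefore treat the ends and the middle separately.

\smallskip
\noindent{\it The ends.} The behavior of a function near the end of its support is reflected in the behavior of its Fourier transform high in the complex plane. An extremal problem lets us assume that the transform $F$ of $g$ has only real zeros, so that $\log|F|$ is given by a Poisson integral. On the line $\im z=2^k$ the irregularity of $F$ is then controlled by the averages
$$
m_j=2^{-j}\int_{|t|\leq2^j}\big|\log|F(t)|\big|\,dt,\qquad j\geq k.
$$
For each large $j$ we convolve $g$ with many copies of the uniform distribution on $[-2^{-j},2^{-j}]$, their number being a large multiple of a regularization of $m_j$. These factors dominate $F$, and a saddle point estimate shows that the result is positive near the ends of its support. The support grows by a multiple of a tail of a series like $\sum m_j2^{-j}$. This series converges precisely because the logarithmic integral of $F$ does.

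\smallskip
\noindent{\it The middle.} What remains is a compact interval on which the function may still be negative, so we would like to add a large bump there. We show that the bump can be approximated by functions whose transforms are $F$ times a bounded factor outside a compact set. Only finitely many zeros of $F$ are lost in this step.

\smallskip
\noindent{\it Unwanted zeros.} At this stage we have an even density whose transform vanishes on $A$, and perhaps at other points too. A small odd perturbation gives the transform an imaginary part that vanishes on $A$ but at none of those other points.

\smallskip
Some of these ingredients have a history. Positivity has been obtained by multiplication and estimates of saddle point type before; see, for instance, the work of W. Bergweiler and A. Eremenko \cite{BergweilerEremenko} on polynomials with positive coefficients. Moving a zero $\zeta$ to $1/\re(1/\zeta)$ is a classical device in the theory of completeness \cite{Koosis}, and our approximation lemma is in the spirit of R. M. Young's theorem on biorthogonal systems \cite{Young}. Subsets of b-normal sets are the subject of \cite{BorelParties}, and we claim no novelty for the removal of unwanted zeros. The sets in Theorem~\ref{thm:examples} are stable analogues of examples of J.-P. Kahane and P. Koosis that are recalled in \cite{Poltoratski}.

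Finally, the upper bound in Theorem~\ref{thm:length} is deduced from the qualitative result by placing a sequence of hypothetical bad examples at widely separated scales. For this reason we obtain no numerical value for $C$.

\section{Proof of results}

For $\delta>0$ let $\chi_\delta$ be an even $C^\infty$ probability density that is positive exactly on $(-\delta,\delta)$. Until Theorem~\ref{thm:positive} is proven we will use the normalization
$$
\wt g(z):=\int g(t)e^{izt}\,dt=\wh g(z/2\pi).
$$
By the Paley--Wiener theorem, the transforms $\wt g$ of functions $g\in L^2(-\tau,\tau)$ form the Hilbert space $\PW_\tau$ of entire functions of exponential type at most $\tau$ that are square integrable on $\R$.

\begin{definition}
A function $F\in\PW_\tau$ is {\it admissible of type $\tau$} if its exponential type is exactly $\tau$ and
$$
F(z)=\prod_n\left(1-\frac{z^2}{\lambda_n^2}\right)
$$
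for some positive numbers $\lambda_n$, not necessarily distinct.
\end{definition}

For such a function $|F(z)|\leq F(i|z|)$, so its type is attained along the imaginary axis. We will use the following standard facts about functions of exponential type that are bounded on $\R$ and have no zeros in the upper half-plane \cite[Vol.~I, Chapter III]{Koosis}. Put $B=\sup_\R|F|\geq1$ and $P_y(t)=y/(\pi(t^2+y^2))$. Then $|F(z)|\leq Be^{\tau|\im z|}$,
\begin{equation}\label{eq:logint}
\int\frac{\big|\log|F(t)|\big|}{1+t^2}\,dt<\infty,
\end{equation}
and for $y>0$
\begin{equation}\label{eq:Poisson}
\log|F(x+iy)|=\tau y+\int P_y(t-x)\log|F(t)|\,dt.
\end{equation}
In particular, $y^{-1}\log F(iy)\to\tau$ as $y\to\infty$.

\begin{lem}\label{lemma:real}
If $\Phi\in\PW_\tau$ is even and $\Phi(0)=1$, then there is an admissible $F$ of type at most $\tau$ with $|F|\leq|\Phi|$ on $\R$.
\end{lem}

\begin{proof}
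The set of $F\in\PW_\tau$ with $F(0)=1$ and $|F|\leq|\Phi|$ on $\R$ is non-empty, closed, and convex. Let $F$ be its unique element of least norm. By uniqueness, $F$ is even. If $F$ had a non-real zero $\zeta$, then
$$
F(z)\,\frac{1-z\re(1/\zeta)}{1-z/\zeta}
$$
would belong to the same set and have smaller norm, because
$$
|1-x/\zeta|^2=(1-x\re(1/\zeta))^2+x^2(\im(1/\zeta))^2\qquad(x\in\R).
$$
So all zeros of $F$ are real. The product formula follows from Hadamard's theorem, since $F$ has order at most $1/2$ as a function of $z^2$.
\end{proof}

For the next three lemmas fix an admissible function $F$ of type $\tau$. For $j\geq0$ put
$$
m_j=2^{-j}\int_{|t|\leq2^j}\big|\log|F(t)|\big|\,dt,\qquad
\nu_j=\sum_{i=0}^j\left(\frac32\right)^{j-i}(1+m_i),\qquad n_j=\lceil\nu_j\rceil.
$$
By \eqref{eq:logint} we have $\sum m_j2^{-j}<\infty$. Also $\nu_j\leq n_j\leq2\nu_j$ and $\nu_{j+1}\geq\frac32\nu_j$. Hence
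\begin{equation}\label{eq:nj}
n_j\geq1+m_j,\qquad\sum_{j\geq0}n_j2^{-j}<\infty,\qquad\sum_{j<k}n_j\leq4n_k.
\end{equation}
Let $S(z)=\sin z/z$. For an integer $J\geq0$ define
$$
K_J(z)=\prod_{j\geq J}S(2^{-j}z)^{n_j},\qquad\kappa_J=\sum_{j\geq J}n_j2^{-j}.
$$
The function $K_J$ is even and entire, its zeros are real, and $|K_J(z)|\leq e^{\kappa_J|\im z|}$.

Given $y>1$, let $r=2^k$ be the power of $2$ with $r/2<y\leq r$, and write
$$
s=\sum_{j\geq k}n_j4^{-j},\qquad V(x)=\sum_{j\geq k}n_j\log(1+4^{-j}x^2),\qquad\mathcal{D}=\{z:|z-iy|\leq r/4\}.
$$
Note that $sr^2\geq n_k\geq1$, and that $\im z\geq r/4$ and $|z|\leq5r/4$ on $\mathcal{D}$. In the next two lemmas the notation $X\ll Y$ means $X\leq CY$ with a constant $C$ that depends only on $F$.

\begin{lem}\label{lemma:F}
For $y>1$, $z\in\mathcal{D}$, and $x\in\R$ we have
$$
|(\log F)''(z)|\ll s\quad\hbox{and}\quad\log\frac{|F(x+iy)|}{F(iy)}\ll V(x).
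$$
\end{lem}

\begin{proof}
Differentiating the analytic completion of \eqref{eq:Poisson} gives
$$
(\log F)''(z)=\frac2{\pi i}\int\frac{\log|F(t)|}{(t-z)^3}\,dt.
$$
For $z\in\mathcal{D}$ we have $r+|t|\ll|t-z|$. Splitting the integral into the ranges $|t|\leq2^k$ and $2^{j-1}<|t|\leq2^j$ for $j>k$, we find that
$$
|(\log F)''(z)|\ll\sum_{j\geq k}m_j4^{-j}\leq s.
$$

The function $x\mapsto\log|F(x+iy)|$ is even. So for $|x|\leq r/4$ Taylor's formula gives $\log(|F(x+iy)|/F(iy))\ll sx^2\ll V(x)$.

Now let $|x|>r/4$ and choose $l$ with $4|x|\leq2^l<8|x|$. Then $l>k$ and
\begin{equation}\label{eq:Vlower}
\sum_{k\leq j\leq l}n_j+x^2\sum_{j>l}n_j4^{-j}\ll V(x).
\end{equation}
Since $F$ is even, \eqref{eq:Poisson} shows that
$$
\log\frac{|F(x+iy)|}{F(iy)}=\int\left(\frac{P_y(t-x)+P_y(t+x)}2-P_y(t)\right)\log|F(t)|\,dt.
$$
For $|t|>2^l$ the expression in parentheses has absolute value $\ll x^2y/t^4\leq x^2/|t|^3$. So this range contributes $\ll x^2\sum_{j>l}m_j4^{-j}$. In the range $|t|\leq2^l$ the two translated kernels together contribute at most $\log B$. Since $P_y(t)\ll(r+|t|)^{-1}$, the remaining term contributes $\ll\sum_{k\leq j\leq l}m_j$. The lemma follows from \eqref{eq:nj} and \eqref{eq:Vlower}.
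\end{proof}

\begin{lem}\label{lemma:K}
For $J\geq0$, $y>2^J$, $z\in\mathcal{D}$, and $x\in\R$ we have
$$
|(\log K_J)''(z)|\ll s\quad\hbox{and}\quad\log\frac{|K_J(x+iy)|}{K_J(iy)}\leq-\frac{V(x)}8.
$$
\end{lem}

\begin{proof}
The function $(\log S)''(w)=w^{-2}-(\sin w)^{-2}$ is bounded for $|w|\leq5/4$, so the factors with $j\geq k$ contribute $\ll s$ to the first estimate. Its modulus is also at most $2(\im w)^{-2}$. By \eqref{eq:nj}, the factors with $j<k$ therefore contribute at most $32r^{-2}\sum_{j<k}n_j\leq128s$.

For real $a$ and $b>0$ we have the elementary inequalities $\sin^2a\leq a^2/(1+a^2/3)$ and $\sinh^2b\geq b^2(1+b^2/3)$. Thus
\begin{align*}
\frac{|S(a+ib)|^2}{S(ib)^2}&=\frac1{a^2+b^2}\left(\frac{b^2\sin^2a}{\sinh^2b}+b^2\right)\\
&\leq\frac1{a^2+b^2}\left(\frac{a^2}{1+(a^2+b^2)/3}+b^2\right)=\left(1+\frac{a^2}{3+b^2}\right)^{-1}.
\end{align*}
So $|S(a+ib)|/S(ib)$ never exceeds $1$, and for $b\leq1$ it is at most $(1+a^2/4)^{-1/2}\leq(1+a^2)^{-1/8}$. We apply the first bound to the factors with $J\leq j<k$ and the second to those with $j\geq k$.
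\end{proof}

We can now take care of the ends of the support.

\begin{lem}\label{lemma:edge}
For every $T>\tau$ there are numbers $\tau\leq T_1<T_0<T$ and an even continuous function $f_0:\R\to\R$ such that $f_0(t)=0$ for $|t|\geq T_0$, $f_0(t)>0$ for $T_1\leq|t|<T_0$, and $|\wt{f_0}|\leq|F|$ on $\R$.
\end{lem}

\begin{proof}
Let $c\geq1$ be a valid implied constant in Lemma~\ref{lemma:F} and Lemma~\ref{lemma:K}. It does not depend on $J$. Put $U=64e^{c}$ and fix an integer $p$ with $\sqrt p\geq4cU^3$. In particular, $p\geq16c$ and $\sqrt p\geq8U$. Next, choose $J$ so large that
$$
T_0:=\tau+p\kappa_J<T.
$$
Set
$$
G=FK_J^p,\qquad f_0(t)=\frac1{2\pi}\int G(x)e^{ixt}\,dx,\qquad h(y)=\log G(iy).
$$
The function $G$ is even, real on $\R$, of exponential type at most $T_0$, and $O(|z|^{-2})$ in every horizontal strip. So $f_0$ is even, real, and continuous, it vanishes for $|t|\geq T_0$, and $|\wt{f_0}|=|G|\leq|F|$ on $\R$.

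We claim that $f_0(h'(y))>0$ whenever $y>2^J$. Put $t=h'(y)$. Moving the line of integration gives
\begin{equation}\label{eq:shift}
f_0(t)=\frac{e^{h(y)-ty}}{2\pi}\int\re E(x)\,dx,\qquad E(x)=\frac{G(x+iy)}{G(iy)}e^{ixt}.
\end{equation}
Let $\sigma=\sqrt{ps}$ and $\rho=\sigma r$, so that $\rho^2\geq p\geq16$. By Lemma~\ref{lemma:F} and Lemma~\ref{lemma:K},
$$
\log|E(x)|\leq\left(c-\frac p8\right)V(x)\leq-\frac p{16}V(x).
$$
The concavity of the logarithm gives $V(x)\geq sr^2\log(1+x^2/r^2)$. Hence for all real $v$
\begin{equation}\label{eq:tail}
|E(v/\sigma)|\leq\left(1+\frac{v^2}{\rho^2}\right)^{-\rho^2/16}\leq\left(1+\frac{v^2}{16}\right)^{-1}.
\end{equation}

On the complex disc $|x|\leq r/4$ write $E=e^\psi$ with $\psi(0)=0$. The choice of $t$ makes $\psi'(0)=0$, and $\psi''(0)=-h''(y)$ is real. The same two lemmas give $|\psi''|\leq2c\sigma^2$ on this disc. By Cauchy's estimate, $|\psi'''|\leq16c\sigma^2/r$ for $|x|\leq r/8$. Since $U/\sigma\leq r/8$, Taylor's formula shows that for real $|v|\leq U$
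$$
|\psi(v/\sigma)|\leq cv^2\quad\hbox{and}\quad|\im\psi(v/\sigma)|\leq\frac{8c|v|^3}{3\rho}\leq\frac23<\frac\pi3.
$$
Thus $\re E(v/\sigma)$ is positive for $|v|\leq U$ and is at least $e^{-c}/2$ for $|v|\leq1$. Together with \eqref{eq:tail} this gives
$$
\int\re E(v/\sigma)\,dv\geq e^{-c}-\frac{32}U>0.
$$
The claim follows from \eqref{eq:shift}.

It remains to see which values $h'$ takes. For $a>0$ the quotient $y^{-1}\log S(iay)$ lies in $[0,a]$ and tends to $a$, while $\log S(iay)-ay\to-\infty$. Moreover, $y^{-1}\log F(iy)\to\tau$ and $\log F(iy)\leq\tau y+\log B$. Therefore
$$
h(y)-T_0y\to-\infty\quad\hbox{and}\quad\frac{h(y)}y\to T_0.
$$
By the first relation there is a $y_0>2^J$ with $h'(y_0)<T_0$. By the second, $\sup_{y\geq y_0}h'(y)\geq T_0$. So $h'$ takes every value in $[h'(y_0),T_0)$ on $[y_0,\infty)$, and we may let $T_1=\max\{\tau,h'(y_0)\}$.
\end{proof}

The next lemma will be used to correct $f_0$ in the middle of its support.

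\begin{lem}\label{lemma:dense}
Let $H$ be admissible of type $a$. The functions $H(z)/(z-\lambda)^m$, where $\lambda$ is a zero of $H$ and $m\geq1$ is at most its multiplicity, span a dense subspace of $\PW_a$.
\end{lem}

\begin{proof}
Suppose that $w\in\PW_a$ satisfies $\int H(x)(x-\lambda)^{-m}w(x)\,dx=0$ for all these $\lambda$ and $m$. Since $\PW_a$ is closed under complex conjugation on $\R$, it is enough to show that $w=0$. Put
$$
\Psi(z)=\int\frac{H(x)-H(z)}{x-z}\,w(x)\,dx.
$$
The difference quotient is entire in $z$ and has $L^2(dx)$ norm $O(e^{a|z|})$. So $\Psi$ is entire and of exponential type. If $\lambda$ is a zero of $H$ and $q\geq0$ is less than its multiplicity, then
$$
\Psi^{(q)}(\lambda)=q!\int\frac{H(x)}{(x-\lambda)^{q+1}}\,w(x)\,dx=0.
$$
Hence $\Psi/H$ is entire. Being a quotient of two functions of exponential type, it is of exponential type as well. For non-real $z$
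\begin{equation}\label{eq:quotient}
\frac{\Psi(z)}{H(z)}=\frac1{H(z)}\int\frac{H(x)w(x)}{x-z}\,dx-\int\frac{w(x)}{x-z}\,dx.
\end{equation}
Both integrals tend to $0$ as $|\im z|\to\infty$. The product formula shows that $|H|\geq1$ on the four rays where $\re z^2=0$. So $\Psi/H$ tends to $0$ along these rays, and the Phragm\'en--Lindel\"of principle and Liouville's theorem give $\Psi=0$.

Write $w=\wt v$ with $v\in L^2(-a,a)$, and let $0<b<a$. Since $y^{-1}\log H(iy)\to a$, it follows from \eqref{eq:quotient} that
$$
2\pi i\int_0^av(t)e^{-yt}\,dt=\int\frac{w(x)}{x-iy}\,dx=O(e^{-by})\qquad(y\to\infty).
$$
Thus the entire function $\int_0^bv(t)e^{\zeta(b-t)}\,dt$ of $\zeta$ is bounded on the positive axis. It is of exponential type, is bounded for $\re\zeta\leq0$, and tends to $0$ as $\zeta\to-\infty$. As before, it vanishes identically. So $v=0$ almost everywhere on $(0,b)$, and hence on $(0,a)$. The lower half-plane gives the same conclusion on $(-a,0)$.
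\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
The even function $\wt g$ vanishes at $0$ to some even order $2m\geq0$. Apply Lemma~\ref{lemma:real} to a constant multiple of $\wt g(z)/z^{2m}$. We obtain an admissible $F$ with $F(x)=O(|\wt g(x)|)$ for $|x|\geq1$. After decreasing $\tau$ we may assume that $F$ has type $\tau$.

Let $f_0$, $T_0$, and $T_1$ be given by Lemma~\ref{lemma:edge}. Put $a=(T_0+T_1)/2$ and $\delta=(T_0-T_1)/4$. Let $\beta$ be equal to $1+\max|f_0|$ on $[-a,a]$ and to $0$ elsewhere. Then $\beta*\chi_\delta$ is non-negative and equals $1+\max|f_0|$ on $[-T_1,T_1]$. So $f_0+\beta*\chi_\delta$ has a positive minimum $\eta$ on $[-a-\delta,a+\delta]$.

The function $H(z)=F(z)S((a-\tau)z)$ is admissible of type $a$. By Lemma~\ref{lemma:dense} there is a $v\in L^2(-a,a)$ with
$$
\|v-\beta\|_2\,\|\chi_\delta\|_2<\eta\quad\hbox{and}\quad\wt v(x)=O(|F(x)|)\hbox{ as }|x|\to\infty.
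$$
Since $\beta$ is real and even and $|F|$ is even, both properties persist when $v$ is replaced by the even part of its real part. We make this replacement and put
$$
f_1=f_0+v*\chi_\delta.
$$
We have $\|(v-\beta)*\chi_\delta\|_\infty<\eta$, so $f_1>0$ on $[-a-\delta,a+\delta]$. Outside this interval $f_1=f_0$. Thus $f_1$ is even, continuous, positive on $(-T_0,T_0)$, and zero elsewhere. Moreover, $\wt{f_1}(x)=O(|\wt g(x)|)$ as $|x|\to\infty$. The transform of $\chi_{T-T_0}$ tends to $0$ at infinity, so
$$
f=\frac{f_1*\chi_{T-T_0}}{\int f_1}
$$
has all of the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multiplier}]
By Theorem~\ref{thm:BM1} there is a non-zero $g_0\in L^2(-\eps/4,\eps/4)$ with $|\wh{g_0}|\leq e^{-\Omega}\leq1$. Let $g$ be the convolution of $g_0$ with its reflection, so that $\wh g(x)=\wh{g_0}(x)\wh{g_0}(-x)$. Now apply Theorem~\ref{thm:positive} with $\tau=\eps/2$ and $T=\eps$.
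\end{proof}

We need three more lemmas in order to pass to normal sets.

\begin{lem}\label{lemma:cofinite}
If $A$ is symmetric, then $D^*(A)\leq L(A)$. If $\ell>D^*(A)$, then there is an even $C^\infty$ probability density, positive exactly on $(-\ell/2,\ell/2)$, whose Fourier transform vanishes at all but finitely many points of $A$. In particular, $D^*(A)<\infty$ implies $L(A)<\infty$.
\end{lem}

\begin{proof}
If $\mu$ is a compactly supported probability measure with $\wh\mu=0$ on $A$, then $\mu*\chi_\delta$ is a non-zero $L^2$ function whose transform vanishes on $A$. Letting $\delta\to0$ in Theorem~\ref{thm:BM2} gives the first claim.

Choose $\tau$ with $D^*(A)<2\tau<\ell$. By Theorem~\ref{thm:BM2} there is a non-zero $g\in L^2(-\tau,\tau)$ with $\wh g=0$ on $A$. Since $0\notin A$, we may divide $\wh g$ by a power of $z$ and assume that $\wh g(0)\neq0$. The even part of $g$ is then non-zero and its transform vanishes on $A$. As $A$ has no finite accumulation point, Theorem~\ref{thm:positive} gives the second claim. Each of the finitely many exceptional $\lambda\in A$ is turned into a zero by convolving with the uniform distribution on $[0,1/|\lambda|]$.
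\end{proof}

\begin{lem}\label{lemma:exact}
Let $A$ be symmetric and $\eps>0$.
\begin{enumerate}
\item Suppose that $f$ is an even probability density that is positive on $(-T,T)$ and zero elsewhere, and that $\wh f=0$ on $A$. Then there is a $C^\infty$ probability density supported in $[-T-\eps,T+\eps]$ whose Fourier transform has real zero set exactly $A$.
\item If $L(A)<\infty$, then there is such a density supported in an interval of length $2L(A)+\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $f_1=f*\chi_{\eps/2}$ and $f_2=f_1*\chi_{\eps/2}$. Then $f_2$ has a positive minimum $\eta$ on the support $I$ of $f_1$. Let $\lambda_1,\lambda_2,\ldots$ be the positive zeros of $\wh{f_2}$ that are not in $A$; this list may be finite or empty. Let $q_n\geq0$ be the order of vanishing of $\wh{f_1}$ at $\lambda_n$. By the Paley--Wiener theorem there is a real odd $C^\infty$ function $g_n$ supported in $I$ with
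$$
\wh{g_n}(x)=c_n\,\frac{ix\,\wh{f_1}(x)}{(x^2-\lambda_n^2)^{q_n}}.
$$
Here $c_n>0$ is chosen so small that $g_n$ and its first $n$ derivatives are bounded by $2^{-n}\eta$. Note that $\wh{g_n}$ vanishes on $A$ and not at $\lambda_n$.

Let $g=\sum\theta_ng_n$, where the $\theta_n$ are independent and uniformly distributed in $[0,1]$. Almost surely $\wh g(\lambda_n)\neq0$ for every $n$, and we fix such a choice. Then $f_2+g$ is a $C^\infty$ probability density. On $\R$ the function $\wh{f_2}$ is real and even, and $\wh g$ is purely imaginary and odd. So the real zeros of their sum are their common zeros, which are the points of $A$.

(2) Let $\mu$ be a probability measure on $[-\tau,\tau]$ with $\wh\mu=0$ on $A$. Averaging with its reflection, we may assume that $\mu$ is even. After decreasing $\tau$ we may also assume that $\pm\tau$ lie in its support. For $\delta>0$ the density $\mu*\chi_{\tau+\delta}$ is then positive exactly on $(-2\tau-\delta,2\tau+\delta)$. We apply (1), taking $2\tau$ close to $L(A)$ and the other parameters small.
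\end{proof}

\begin{lem}\label{lemma:Weyl}
Let $A$ be stable. If a probability measure $\mu$ on a compact interval $I$ satisfies $A=\{x\in\R:\wh\mu(x)=0\}$, then $M(A)\leq|I|$. Moreover, $L(A)\leq M(A)\leq2L(A)$.
\end{lem}

\begin{proof}
Take a sequence $u$ in $I$ with limit distribution $\mu$, such as almost any sequence of independent samples from $\mu$. By Weyl's criterion, $x\in B(u)$ if and only if $kx\in A$ for all integers $k\neq0$. Since $A$ is stable, $B(u)=A$. Lemma~\ref{lemma:exact}(2) now gives $M(A)\leq2L(A)$.

Conversely, suppose that $A=B(u)$ for a sequence $u$ in a compact interval $I$. Any weak limit point of $\frac1N\sum_{n\leq N}\delta_{u_n}$ is a probability measure on $I$, and its transform vanishes on $A$ by Weyl's criterion. So $L(A)\leq M(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}(1) and Theorem~\ref{thm:main}]
The real zero set of the transform of a probability measure is symmetric. For symmetric $A$, Lemma~\ref{lemma:cofinite} shows that $L(A)<\infty$ if and only if $D^*(A)<\infty$. So Theorem~\ref{thm:zeros}(1) follows from Lemma~\ref{lemma:exact}(2). Every normal set is stable, so Theorem~\ref{thm:main} follows from Lemma~\ref{lemma:Weyl}.
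\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
For $R\geq0$ the set $A_R=A\setminus[-R,R]$ is stable and differs from $A$ by finitely many points. Hence
$$
M(A_R)\geq L(A_R)\geq D^*(A_R)=D^*(A).
$$
Let $\ell>D^*(A)$, and let $f$ be the density given by Lemma~\ref{lemma:cofinite}. For all large $R$ we have $\wh f=0$ on $A_R$. For these $R$, Lemma~\ref{lemma:exact}(1) and Lemma~\ref{lemma:Weyl} give $M(A_R)\leq\ell$.
\end{proof}

We turn to the two-sided estimates. Note that $\Delta_d(A)$ is non-increasing in $d$ and non-decreasing in $A$. Also $D(\gamma A)=D(A)/\gamma$ and $L(\gamma A)=L(A)/\gamma$ for $\gamma>0$.

\begin{lem}\label{lemma:Delta}
Let $A$ be symmetric with $\Delta_d(A)\leq1$. Then $N_A(r)\leq dr$ for all $r>0$, and $\Delta_{\theta d}(A)\leq\theta^{-2}$ for all $\theta>1$.
\end{lem}

\begin{proof}
If $N_A(r)>dr$, then $(a,r]$ is $d$-dense for all small $a>0$, and $\Delta_d(A)=\infty$.

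For the second claim, take a finite family of disjoint $\theta d$-dense intervals $(a_j,b_j]$ with union $W$, and let $\alpha=\min a_j$. The continuous function
$$
t\mapsto\theta\,|W\cap(\alpha,t]|-(t-\alpha)
$$
is positive just to the right of $\alpha$ and tends to $-\infty$. Let $\beta$ be its largest zero. The function increases on each $[a_j,b_j]$, so $\beta$ lies in no $[a_j,b_j)$. Thus every $j$ satisfies $b_j\leq\beta$ or $a_j>\beta$. The intervals of the first kind have total length $(\beta-\alpha)/\theta$. It follows that $(\alpha,\beta]$ is $d$-dense and
$$
\sum_{b_j\leq\beta}\left(\frac{b_j-a_j}{a_j}\right)^2\leq\theta^{-2}\left(\frac{\beta-\alpha}\alpha\right)^2.
$$
Repeating this with the intervals of the second kind produces disjoint $d$-dense intervals and shows that $\Delta_{\theta d}(A)\leq\theta^{-2}\Delta_d(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}(2) and Theorem~\ref{thm:length}]
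By Lemma~\ref{lemma:Weyl} it is enough to prove the estimates for $L(A)$.

We start with the lower bound. Let $\mu$ be a probability measure on $[-\ell/2,\ell/2]$ with $\wh\mu=0$ on $A$. The function $\Omega=-\log|\wh\mu|$ is even and non-negative on $\R$. Since $e^{\pi i\ell z}\wh\mu(z)$ is bounded in the upper half-plane, for $y>0$ we have
$$
-\pi\ell y\leq\log\wh\mu(iy)\leq\pi\ell y-\frac y\pi\int_\R\frac{\Omega(x)}{x^2+y^2}\,dx.
$$
Dividing by $y$ and letting $y\to0$ gives
\begin{equation}\label{eq:budget}
\int_0^\infty\frac{\Omega(x)}{x^2}\,dx\leq\pi^2\ell.
\end{equation}
Put $d=\pi e^2\ell$ and suppose that $(a,b]$ is $d$-dense. Then $\wh\mu$ has at least $n=\lceil d(b-a)\rceil$ zeros in $(a,b]$, and its $n$th derivative is bounded on $\R$ by $(\pi\ell)^n$. We apply the remainder formula for Lagrange interpolation to the real part of each unimodular multiple of $\wh\mu$. For $x\in(a,b]$ this gives
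$$
|\wh\mu(x)|\leq\frac{(\pi\ell(b-a))^n}{n!}\leq\left(\frac{e\pi\ell(b-a)}n\right)^n\leq e^{-n}.
$$
So $\Omega\geq d(b-a)$ on $(a,b]$. Now let $(a_j,b_j]$ be disjoint and $d$-dense, and put $t_j=(b_j-a_j)/a_j$. By \eqref{eq:budget},
$$
\sum_j\frac{t_j^2}{1+t_j}=\sum_j\frac{(b_j-a_j)^2}{a_jb_j}\leq\frac{\pi^2\ell}d=\frac\pi{e^2}<\frac12.
$$
Hence every $t_j$ is less than $1$, and $\sum t_j^2<1$. Thus $\Delta_d(A)\leq1$, and so $D(A)\leq\pi e^2L(A)$.

For the upper bound it suffices to consider finite sets. Indeed, by weak compactness an interval $[0,\ell]$ carries a probability measure whose transform vanishes on $A$ as soon as this is true for every finite symmetric subset of $A$. For a non-empty finite symmetric set, both $L$ and $D$ are positive and finite.

Suppose that $L/D$ is unbounded on such sets. By rescaling, we may then choose inductively numbers $0<d_j\leq2^{-j-1}$ and finite symmetric sets $A_j$, $j\geq1$, with
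$$
L(A_j)=j,\qquad D(A_j)<d_j,\qquad\frac1{d_{j+1}}>2\max A_j.
$$
By Lemma~\ref{lemma:Delta}, $N_{A_j}(r)\leq d_jr$ and $\Delta_1(A_j)\leq d_j^2$. In particular, the positive elements of $A_j$ are at least $1/d_j$. The set $A=\bigcup A_j$ satisfies $N_A(r)\leq r/2$. So an interval $(a,b]$ that is $1$-dense for $A$ has $b\leq2a$. It therefore meets only one of the sets $A_j$, and it is $1$-dense for that set. Hence
$$
\Delta_1(A)\leq\sum_j\Delta_1(A_j)\leq\sum_jd_j^2<\infty,
$$
which implies $D^*(A)\leq1$. Lemma~\ref{lemma:cofinite} now gives $L(A)<\infty$. This is impossible because $L(A)\geq L(A_j)=j$ for every $j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trig}]
We check that the supremum equals $L(A)$. A polynomial with spectrum in $A$ has integral $0$ with respect to every probability measure whose transform vanishes on $A$. Such measures may be translated, so the polynomial has a zero in every interval of length greater than $L(A)$.

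If $\ell<L(A)$, then by compactness there is a finite set $A'\subseteq A$ on which no probability measure on $[0,\ell]$ has vanishing transform. This means that $0$ is not in the convex hull of the compact set
$$
\big\{(\cos2\pi\lambda t,\sin2\pi\lambda t)_{\lambda\in A'}:0\leq t\leq\ell\big\}.
$$
A separating linear functional gives a real trigonometric polynomial with spectrum in $A$ that is positive on $[0,\ell]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
We will use the theorem of P. Erd\H{o}s \cite{Erdos} that the density of the set of integers with a divisor in $(y,2y]$ tends to $0$ as $y\to\infty$.

Fix an integer $q\geq2/\eps$. Let $d_j=1$ for the construction of $A_1$, and let $d_j=\lceil\sqrt j\,\rceil$ for that of $A_2$. Put $q_j=qd_j$. For a positive multiple $y_j$ of $q_j$, let $E_j$ be the set of non-zero integer multiples of the numbers
$$
\frac n{d_j},\qquad n\in\Z,\quad y_j<n\leq\left(1+\frac1{q_j}\right)y_j.
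$$
For every $r>0$
$$
N_{E_j}(r)\leq\frac{y_j}{q_j}\cdot\frac{d_jr}{y_j}=\frac rq\leq\frac{\eps r}2.
$$
If $y_j$ is large enough, then by the theorem of P. Erd\H{o}s there is an $r_j$ such that $N_{E_j}(r)\leq2^{-j-1}\eps r$ for all $r\geq r_j$. Write $a_j=y_j/d_j$. We choose the $y_j$ one after another so that they have this property and $a_{j+1}>\max\{r_j,2a_j\}$.

The set $A=\bigcup_{j\geq1}E_j$ is stable, and $N_A(r)=0$ for $r\leq a_1$. If $a_j<r\leq a_{j+1}$, then only $E_1,\ldots,E_j$ meet $(0,r]$, and
$$
N_A(r)\leq\sum_{i<j}2^{-i-1}\eps r+\frac{\eps r}2\leq\eps r.
$$
The intervals $(a_j,(1+1/q_j)a_j]$ are disjoint, and the $j$th of them is $d_j$-dense. They satisfy \eqref{eq:long} because $\sum q_j^{-2}=\infty$. So $D^*(A)\geq\lim d_j$.

In the second construction $D^*(A_2)=\infty$, and $A_2$ is not b-normal by Theorem~\ref{thm:main}. In the first, $M(A_1)\geq L(A_1)\geq D^*(A_1)\geq1$. On the other hand, the transform of the uniform density on $(-1/2,1/2)$ vanishes on $A_1$. Thus $M(A_1)\leq1$ by Lemma~\ref{lemma:exact}(1) and Lemma~\ref{lemma:Weyl}.
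\end{proof}

\begin{thebibliography}{99}

\bibitem{BergweilerEremenko}
W.~Bergweiler and A.~Eremenko, \emph{Distribution of zeros of polynomials with positive coefficients}, Ann. Acad. Sci. Fenn. Math. \textbf{40} (2015), 375--383.

\bibitem{BM1}
A.~Beurling and P.~Malliavin, \emph{On Fourier transforms of measures with compact support}, Acta Math. \textbf{107} (1962), 291--309.

\bibitem{BM2}
A.~Beurling and P.~Malliavin, \emph{On the closure of characters and the zeros of entire functions}, Acta Math. \textbf{118} (1967), 79--93.

\bibitem{BorelParties}
J.-P.~Borel, \emph{Parties d'ensembles b-normaux}, Manuscripta Math. \textbf{62} (1988).

\bibitem{Borel}
J.-P.~Borel, \emph{Sur certains ensembles normaux}, J. Th\'eor. Nombres Bordeaux \textbf{1} (1989), no.~1, 67--79.

\bibitem{DressMF}
F.~Dress and M.~Mend\`es France, \emph{Caract\'erisation des ensembles normaux dans $\Z$}, S\'eminaire Delange--Pisot--Poitou \textbf{10} (1968--1969), no.~2, exp.~17, 1--5.

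\bibitem{Erdos}
P.~Erd\H{o}s, \emph{Note on sequences of integers no one of which is divisible by any other}, J. London Math. Soc. \textbf{10} (1935), 126--128.

\bibitem{Ilinskii}
A.~I. Il'inskii, \emph{On zeros and the argument of the characteristic function}, Theory Probab. Appl. \textbf{20} (1976), no.~2, 410--415.

\bibitem{KamyninOstrovskii}
I.~P. Kamynin and I.~V. Ostrovskii, \emph{Zero sets of entire Hermitian-positive functions}, Siberian Math. J. \textbf{23} (1982), no.~3, 344--357.

\bibitem{KatkovaVishnyakova}
O.~M. Katkova and A.~M. Vishnyakova, \emph{Zero sets of entire absolutely monotonic functions}, Entire functions in modern analysis, Israel Math. Conf. Proc., vol.~15, 2001, pp.~173--205.

\bibitem{Koosis}
P.~Koosis, \emph{The logarithmic integral}, Vols. I and II, Cambridge University Press, Cambridge, 1988 and 1992.

\bibitem{KozmaOravecz}
G.~Kozma and F.~Oravecz, \emph{On the gaps between zeros of trigonometric polynomials}, arXiv:math/0601021.

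\bibitem{MendesFrance}
M.~Mend\`es France, \emph{Ensembles normaux}, S\'eminaire de Th\'eorie des Nombres de Bordeaux (1968--1969), exp.~6, 1--6.

\bibitem{Ostrovskii}
I.~V. Ostrovskii, \emph{Zeros of entire characteristic functions of distributions with support on the half-axis}, Theory Probab. Appl. \textbf{33} (1988), no.~1, 167--171.

\bibitem{Poltoratski}
A.~Poltoratski, \emph{Complex analysis in completeness, spectral and scattering problems}, arXiv:2608.28801.

\bibitem{Rauzy}
G.~Rauzy, \emph{Caract\'erisation des ensembles normaux}, Bull. Soc. Math. France \textbf{98} (1970), 401--414.

\bibitem{Young}
R.~M. Young, \emph{On complete biorthogonal systems}, Proc. Amer. Math. Soc. \textbf{83} (1981), 537--540.

\end{thebibliography}

\end{document}
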